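\documentclass[a4paper,10pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}\ }

\begin{document}

\title{A Short Proof that a Tree and a Path Need Not Have a Geometric Simultaneous Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{geometric simultaneous embedding} of two graphs on one vertex set is a placement of the vertices in the plane for which both straight-line drawings are planar. Angelini, Geyer, Kaufmann, and Neuwirth proved that some tree and some path, with no edge in common, have no such embedding. Their proof examines the possible shapes of a bent channel of tree edges one by one. We give a short proof that never determines the shape of a channel. It uses the product Ramsey theorem, the nonplanarity of $K_{3,3}$ in its parity form, and two elementary facts about segments. The price is a larger tree, of depth $13$ instead of $4$.
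\end{abstract}

\section{Introduction}

Two graphs on the same vertices are easiest to compare when every vertex has the same position in both pictures. If edges are straight and each picture is free of crossings, such a placement is called a \emph{geometric simultaneous embedding}. Brass \emph{et al.}~\cite{brass} showed that one always exists for two paths, two cycles, or two caterpillars, but not always for two outerplanar graphs. It may also fail to exist for a planar graph and a path~\cite{brass,ek} and for two trees~\cite{gkv}, whereas a tree and a matching always have one~\cite{cabello}. See~\cite{survey} for a survey.

The case of a tree and a path was settled in the negative by Angelini, Geyer, Kaufmann, and Neuwirth~\cite{agkn}. Their proof takes up most of a 47-page article, and its arXiv version has nineteen lemmas and four propositions. Much of this effort goes into the different ways in which a channel with three bends can be laid out. We know of no other proof.

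In this paper we give a short proof of their theorem. As in~\cite{agkn}, the tree and the path are edge-disjoint, so the result also applies to two edge-disjoint trees. We do not recover the additional fact that depth $4$ suffices.

The idea is as follows. We find a disc, the channel, whose sides consist of tree edges and whose top is part of a path edge. Three suitable pieces of the path cannot all stay in the channel, because they would produce a plane $K_{3,3}$. A lemma on four segments then shows that some path edge must leave the channel and come back. This edge passes above many vertices, and we repeat the argument from those vertices. After four rounds, the same lemma on four segments gives a contradiction.

Several ingredients come from earlier work. From~\cite{agkn} we take the plan of using the path to impose levels on a ten-vertex level nonplanar tree~\cite{fk}, the use of subpaths that skip some subtrees as separators, and the notions of joint, cell, and channel, although our definitions differ. Eppstein~\cite{eppstein} attached new vertices to all tuples of old ones, made the drawing uniform by Ramsey's theorem, and confined vertices in a grid of crossing edges. Jain \emph{et al.}~\cite{jrrs} iterated such attachments, and Lemma~\ref{le:sides} is essentially an observation from their construction of grids. No result of these papers is assumed.

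Section~\ref{se:pre} collects the tools and Sect.~\ref{se:example} defines the tree and the path. Section~\ref{se:overview} states the steps of the argument and derives the theorem from them. The steps are proved in Sect.~\ref{se:proofs}, and Sect.~\ref{se:end} concludes.

\section{Preliminaries}\label{se:pre}

A small perturbation preserves a geometric simultaneous embedding, so we assume that no three vertices are collinear. Since our two graphs are edge-disjoint, \emph{a tree edge and a path edge have at most one common point}. Topological arguments take place on the sphere, so a disc may be unbounded. We use two classical results.

\medskip\noindent\textbf{Product Ramsey theorem}~\cite{grs}.
\emph{For all $L,d,c,m$ there is an $M$ with the following property. Let $X_1,\dots,X_L$ be sets of size $M$, and colour the tuples $(D_1,\dots,D_L)$ of $d$-element sets $D_h\subseteq X_h$ with $c$ colours. Then there are $m$-element sets $I_h\subseteq X_h$ such that all tuples with $D_h\subseteq I_h$ for every $h$ have the same colour.}

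\medskip\noindent\textbf{Parity theorem}~\cite{vk,tutte}.
\emph{In every drawing of $K_{3,3}$ by polygonal curves in general position, the total number of crossings between pairs of edges without a common end is odd.}

\begin{lemma}\label{le:sides}
Suppose that two directed segments cross a line $a$ in the same direction and then a line $b$ in the same direction, and that their parts between $a$ and $b$ are disjoint. Then the second segment meets $a$ and $b$ on the same side of the line through the first.
\end{lemma}

\begin{proof}
Both parts lie in the intersection of one closed half-plane bounded by $a$ and one bounded by $b$. This intersection meets the line through the first segment exactly in the first part. So the second part avoids that line. \qed
\end{proof}

Fix affine coordinates $x,y$. A \emph{hook} is a pair $(\lambda,f)$ of segments with a common point in the quadrant $x<0<y$, such that $\lambda$ meets the negative $y$-axis and $f$ meets the positive $x$-axis.

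\begin{lemma}\label{le:hook}
Let $(\lambda,f)$ and $(\lambda',f')$ be hooks with $\lambda\cap\lambda'=\emptyset$ and $f\cap f'=\emptyset$. If $\lambda'$ meets the $y$-axis below $\lambda$, and $f'$ meets the $x$-axis to the left of $f$, then $f'$ meets $\lambda$ at a point with $x<0$.
\end{lemma}

\begin{proof}
Let $p$ be the common point of $\lambda$ and $f$. Let $\alpha\in f$ and $\beta\in\lambda$ be their points on the $x$-axis and the $y$-axis, respectively. Define $p',\alpha',\beta'$ likewise. The triangle $\Delta=p\alpha\beta$ has the origin in its interior. Hence $\alpha'$ is inside $\Delta$ and $\beta'$ is outside.

The segment $\beta'p'$ avoids the side $\alpha\beta$ and the side $\beta p\subseteq\lambda$. It cannot enter $\Delta$ through $p\alpha$ either, since $\beta'$ is on the same side of that line as $\Delta$. So $p'\notin\Delta$, and $\alpha'p'$ leaves $\Delta$. This segment avoids $\alpha\beta$ and $p\alpha\subseteq f$. It therefore meets $\beta p$, at a point with $y>0$ and thus $x<0$. \qed
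\end{proof}

\section{The Counterexample}\label{se:example}

\subsection{Tree $\TT$}

\textbf{Gadget:}
A \emph{gadget} hangs from a vertex called its \emph{joint}. Its vertices are divided into $q=81$ \emph{cells}, named by the words in $\{0,1,2\}^4$. Each cell $C$ contains two children $c_C,c'_C$ of the joint, called \emph{seeds}, and three children $m_C^1,m_C^2,m_C^3$ of $c_C$. These five vertices form the \emph{head} of $C$. Each $m_C^j$ has one child in every cell other than $C$; these children are the \emph{leaves} of the gadget. A \emph{block of rank $\rho$} is a set of $3^\rho$ cells whose names agree in the first $4-\rho$ letters.

\medskip\noindent\textbf{Pattern:}
Take $6q$ labels. For every set of $q$ labels take $q+1$ gadgets, and in each of them assign these labels bijectively to the cells. The resulting list of $L=(q+1)\binom{6q}{q}$ gadgets is the \emph{pattern}.

\medskip\noindent\textbf{Stages:}
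Let $\TT_0$ be a star with root $r$ and $N$ leaves, where $N$ is sufficiently large. For $t=1,\dots,4$, obtain $\TT_t$ from $\TT_{t-1}$ as follows. For every ordered $L$-tuple of distinct vertices of $\TT_{t-1}-r$, add a new \emph{copy} of the pattern, of \emph{stage} $t$, with these vertices as the joints of its gadgets. Finally, let $\TT=\TT_4$.

\subsection{Path $\PP$}

In a cell $C$ the path visits $c_C,c'_C,m_C^1,m_C^2,m_C^3$ and then the leaves in $C$. The leaves are sorted by increasing rank of the smallest block that contains both $C$ and the cell of their parent.

In each copy, concatenate all cells with the same label, in an order that is the same for all copies. This gives $6q$ disjoint paths, the \emph{strands} of the copy. The path $\PP$ starts at $r$, runs through all strands of stages $4,3,2,1$ in this order, and ends with the children of $r$. No two consecutive vertices of $\PP$ are parent and child, so $\TT$ and $\PP$ are edge-disjoint.

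\section{Overview}\label{se:overview}

Assume that a geometric simultaneous embedding of $\TT$ and $\PP$ is given. The tree edges at $r$ are called \emph{spokes}. At least a third of them lie in an angle smaller than $\pi$. We use only these, and index them from left to right as seen from $r$. Spoke $k$ and the subtree hanging from it form \emph{branch} $k$.

\medskip\noindent\textbf{Selections:}
A \emph{selection of stage $t$} is a set $K$ of indices together with a vertex $u_k$ of $\TT_t-r$ in branch $k$, for each $k\in K$. For $t\ge1$ it also has a \emph{lid}. This is an edge of a strand of stage $t$ that crosses all spokes of $K$, such that $u_k$ lies in the triangle bounded by the lid and the spokes $k',k''$ whenever $k'<k<k''$ are in $K$.

\begin{proposition}\label{pr:step}
Let $1\le t\le4$, and let $(K,(u_k))$ be a selection of stage $t-1$ whose size is large enough in terms of $n$. Then there is a selection of stage $t$ on a set $K'\subseteq K$ of size $n$. If $t\ge2$, its lid $\lambda$ can be chosen so that:
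\begin{itemize}
\item[(a)] $\lambda$ crosses the spokes of $K'$ closer to $r$ than the lid of $K$ does;
\item[(b)] up to exchanging left and right, there are an index $k_0\in K$ with $\max K'<k_0<\max K$ and a tree edge $f$ at $u_{k_0}$ such that $\lambda$, suitably directed, crosses the spokes of $K'$ from right to left and afterwards meets $f$.
\end{itemize}
\end{proposition}

The next four lemmas lead to this proposition. Fix $t$ and the given selection, and call its lid $\mu$ if $t\ge2$.

\medskip\noindent\textbf{Homogeneity:}
Split $K$ into $L$ large intervals. A tuple $\tau$ with one index from each interval specifies the copy of stage $t$ with joints $u_{\tau_1},\dots,u_{\tau_L}$. Let $d$ be a sufficiently large absolute constant. Given $d$ indices from each interval, take the vertices of the $d^L$ copies they specify, the vertices on the tree paths from $r$ to their joints, and the ends of $\mu$. Colour this choice by the combinatorial type of the labelled arrangement of all lines spanned by these points. By the product Ramsey theorem, we may pass to large subsets of the intervals on which the colour is constant.

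Now consider any statement about a bounded number of copies: which edges cross, in what order and direction, or which points lie in a region bounded by given edges. Its truth depends only on how the indices of these copies compare in each coordinate. We call this \emph{homogeneity}.

The number of indices that the proof introduces depends only on $n$. We may thus assume that a further index is always available before, between, and after those already introduced. Accordingly, we name the indices of each coordinate by real numbers, of which only the order matters.

Given a gadget $g$ of the pattern, let $(i,s)$ denote the copy with index $i$ in coordinate $g$ and index $s$ in every other coordinate, where $-1\le i\le2$ and $0\le s\le4$. For a seed $z$ of $g$, let $f_z(i,s)$ be the tree edge from $u_i$ to $z$ in this copy. Put $\Theta=\{\frac12,\frac32,\frac52,\frac72\}$.

\begin{lemma}\label{le:gadget}
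Some gadget $g$ of the pattern has the following properties.
\begin{itemize}
\item[(a)] In every copy, each tree edge between two different cells of $g$ is crossed by a strand of that copy that has no cell in $g$.
\item[(b)] For each seed $z$ of $g$ there are path edges $E_z(\theta)$, $\theta\in\Theta$, such that, for $s\ne\theta$, either $f_z(i,s)$ crosses $E_z(\theta)$ exactly when $\theta<s$, or it does so exactly when $\theta>s$.
\end{itemize}
The edges $E_z(\theta)$ lie in distinct copies. The copy of $E_z(\theta)$ has index $\theta$ in one coordinate other than $g$, and its other indices lie outside the ranges of $i$ and $s$.
\end{lemma}

Fix this $g$. From now on, cells and seeds are those of $g$, and indices of spokes and joints refer to coordinate $g$.

\medskip\noindent\textbf{Channels:}
A \emph{channel} consists of a segment of a path edge, its \emph{top}, and of \emph{walls} $R_k$ for $0\le k\le1$. The wall $R_k$ follows the tree path from $r$ to a child of $u_k$, chosen in the same way for all $k$, and ends where it first meets the top. The walls reach the top from the same side and in the order of their indices. Thus $R_0$, $R_1$, and the top bound a closed disc $\Omega$ containing all walls, and two walls $R_k,R_{k'}$ cut out a smaller disc $\Omega(k,k')$. A set lies \emph{in column $i$} if it is contained in $\Omega(k,k')$ whenever $k<i<k'$.

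A channel comes with finitely many disjoint \emph{rungs}, one of which is the top. A rung is a segment of a path edge that runs through $\Omega$ from $R_0$ to $R_1$ and meets the walls in the order of their indices. The rungs divide $\Omega$ into \emph{strips}, which we number upwards from $r$ to the top.

\begin{lemma}\label{le:channel}
There is a channel, with rungs on $\mu$ and the edges $E_z(\theta)$, such that the following hold for $0<i<1$ and $s\in\{1,2,3\}$.
\begin{itemize}
\item[(a)] All these copies $(i,s)$ compare in the same way with the copies that define the boundary of $\Omega$.
\item[(b)] Each seed of $(i,s)$ lies in $\Omega$. The number of its strip is independent of $i$ and strictly monotone in $s$.
\item[(c)] No vertex of $(i,s)$ in a gadget other than $g$ lies in $\Omega$.
\item[(d)] If $t\ge2$, then one rung lies on $\mu$, and $R_k$ contains spoke $k$ up to $\mu$. If this rung is not the top, then the top is crossed by edges $W_k$ from $u_k$ to a child, chosen in the same way for all $k$.
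\end{itemize}
\end{lemma}

Below we consider only these copies $(i,s)$. By~(a), they all behave alike with respect to $\Omega$. The first of the following two properties holds because any $k<i<k'$ compare with $i$ as $0$ and $1$ do. The second holds because the walls meet each rung in order.

\begin{property}\label{pr:column}
A vertex of $(i,s)$ in $\Omega$ lies in column $i$. Follow an edge from this vertex until it first leaves $\Omega$. If it leaves through the top, it stays in column $i$ until then. If it leaves through $R_0$, it meets the walls $R_k$ with $k<i$ and none with $k>i$ until then. The case of $R_1$ is symmetric.
\end{property}

\begin{property}\label{pr:cross}
A tree edge that traverses a strip upwards in column $k$ separates, within this strip, the columns left of $k$ from those right of $k$. So a path edge that runs in this strip from a column $i>k$ to $R_0$ crosses it from right to left.
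\end{property}

The \emph{initial part} of a cell is the longest subpath of the cell that starts at its first seed and is contained in $\Omega$.

\begin{lemma}\label{le:three}
There are no three cells whose initial parts contain their heads and all tree neighbours that these heads have in the three cells.
\end{lemma}

\begin{lemma}\label{le:detour}
In some cell, the first edge that is not contained in $\Omega$ has both ends in $\Omega$.
\end{lemma}

The edge of Lemma~\ref{le:detour} will be the new lid in Proposition~\ref{pr:step}. The proposition gives the result of~\cite{agkn} as follows.

\begin{theorem}
The edge-disjoint tree $\TT$ and path $\PP$ have no geometric simultaneous embedding.
\end{theorem}

\begin{proof}
Start with the children of $r$ and apply Proposition~\ref{pr:step} four times. For large $N$ this gives selections on $K_0\supseteq\dots\supseteq K_4\ne\emptyset$ with lids $\lambda_1,\dots,\lambda_4$, each closer to $r$ than the previous one. For $t=2,3,4$ let $k_t$ and $f_t$ be the index and the edge from part~(b). Two of these stages, $t<t'$, use the same direction, say right to left.

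Take a spoke of $K_{t'}$ as the $y$-axis and $\lambda_1$ as the $x$-axis, with $r$ below the origin and the spokes of larger index on the right. Then $\lambda_t$ and $\lambda_{t'}$ cross the negative $y$-axis, with $\lambda_{t'}$ lower, and they meet $f_t$ and $f_{t'}$, respectively, at points with $x<0$.

The edge $f_t$ starts in the triangle bounded by $\lambda_1$ and the two spokes adjacent to $k_t$ in $K_{t-1}$. This triangle lies in $x\ge0$, and $f_t$ cannot cross the spokes. So $f_t$ crosses the positive $x$-axis upwards between these spokes before it meets $\lambda_t$. The same holds for $f_{t'}$. Hence $(\lambda_t,f_t)$ and $(\lambda_{t'},f_{t'})$ are hooks.

Since $K_{t'-1}\subseteq K_t$ lies left of $k_t$, the edge $f_{t'}$ meets the $x$-axis to the left of $f_t$. Moreover $f_{t'}$ starts below $\lambda_t$, so on its way to the $x$-axis it crosses $\lambda_t$ at a point with $x>0$. By Lemma~\ref{le:hook} it meets $\lambda_t$ a second time, which is impossible. \qed
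\end{proof}

\section{Detailed Proofs}\label{se:proofs}

\pf{Lemma~\ref{le:gadget}}
Join two strands of a copy if some tree edge of the copy meets them consecutively. The strands are disjoint arcs, and the connecting segments cross neither them nor each other. So the resulting graph is planar, and by homogeneity it is the same for all copies. Being $6$-colourable, it has an independent set of $q$ strands. A tree edge joining two of these strands must cross a strand outside the set. Hence all $q+1$ gadgets on this set satisfy~(a).

Let $z$ be a seed of any gadget $g$, and let $f_z(\tau)$ be its edge to the joint in copy $\tau$. Let $e$ be an edge of the strand through $z$, and let $\tau'$ differ from $\tau$ in every coordinate. Whether $e$, taken in copy $\tau'$, crosses $f_z(\tau)$ depends only on the vector of signs of $\tau'-\tau$. Call $z$ \emph{bad} if, for every $e$, it depends only on the sign in coordinate $g$.

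Suppose that a strand has bad seeds $z,z'$ in two different gadgets $g,g'$. Choose nine copies whose indices in coordinates $g$ and $g'$ form a $3\times3$ grid, and whose indices in each other coordinate are all distinct. In each copy $\tau$, follow $f_z(\tau)$, then the strand from $z$ to $z'$, and then $f_{z'}(\tau)$. This draws a $K_{3,3}$ on six joints.

Two of its edges without a common end come from copies that differ in every coordinate. They can cross only where a tree edge of one meets the strand of the other. There are $36$ ordered pairs $(\tau,\tau')$ of this kind, $18$ for each sign of $\tau'_g-\tau_g$. As $z$ is bad, the edges $f_z(\tau)$ contribute an even number of crossings. So do the edges $f_{z'}(\tau)$. This contradicts the parity theorem.

Thus each of our $q$ strands has bad seeds in at most one gadget, and one of the $q+1$ gadgets, $g$, has no bad seed. For each seed $z$ of $g$ there are then an edge $e$ and two sign vectors that differ in a single coordinate $h\ne g$, of which exactly one gives a crossing. Let $E_z(\theta)$ be $e$ in a copy with index $\theta$ in coordinate $h$. In every other coordinate, take an index above or below the ranges of $i$ and $s$, as the common sign prescribes. Using different such indices for different seeds keeps the copies distinct. This proves~(b). \qed

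\pf{Lemma~\ref{le:channel}}
For a seed $z$, let $W_k^z$ be $f_z(k,4)$ in the first case of Lemma~\ref{le:gadget}(b) and $f_z(k,0)$ in the second. It crosses all four edges $E_z(\theta)$.

\smallskip\noindent\emph{Order of crossings.}
We claim that the edges $f_z(i,s)$ that cross $E=E_z(\theta)$ do so in the order of $i$. For $i<i'$ and $s\ne s'$, the order of $f_z(i,s)$ and $f_z(i',s')$ along $E$ can depend only on whether $s<s'$. If it did depend on this, two edges at $u_i$ and two edges at $u_{i'}$ would cross $E$ alternately. But $u_i$ and $u_{i'}$ lie on the same side of the line through $E$, so two of these tree edges would cross. The case $s=s'$ follows by inserting a third edge between the two.

Call the segment of $E_z(\theta)$ between $W_{-1}^z$ and $W_2^z$ a \emph{bar}. If $t\ge2$, the segment of $\mu$ between the spokes $-1$ and $2$ is also a bar. The bars are pairwise disjoint. For $0\le k\le1$, let $S_k$ consist of the tree path from $r$ to $u_k$ and all edges $W_k^z$. Each $S_k$ meets every bar. A point of $S_k$ on a bar lies between the defining edges with indices $-1$ and $2$. By homogeneity it lies between those with indices $k'$ and $k''$ whenever $k'<k<k''$. So the trees $S_k$ meet each bar in the order of $k$.

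\smallskip\noindent\emph{The channel.}
Say that a bar $J$ \emph{precedes} a bar $J'$ if every path from $r$ in $S_k$ that meets $J'$ meets $J$ first. This relation is transitive and independent of $k$. Suppose that neither of two bars $J,J'$ precedes the other. Then $S_k$ contains a path from $r$ to $J$ that avoids $J'$ and a path from $r$ to $J'$ that avoids $J$, both starting along spoke $k$. For three values of $k$, these paths form a plane $K_{3,3}$ minor with $r$, $J$, and $J'$, which is impossible.

Hence some bar $J^*$ is preceded by all the others. Let $R_k$ be a path in $S_k$ from $r$ to its first point on $J^*$, chosen in the same way for all $k$. These are the walls of a channel with top on $J^*$. Every bar meets all walls in order, so it contains a rung. This rung contains all points of the bar on the trees $S_k$ with $0<k<1$. Part~(d) follows, with $W_k=W_k^z$ if $J^*$ lies on $E_z(\theta)$.

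\smallskip\noindent\emph{Parts (a) and (b).}
Regard the outside of $\Omega$ as one more strip, above the top. For $0<i<1$, the edge $f_z(i,s)$ avoids $R_0$ and $R_1$ and crosses each rung at most once. So it crosses exactly the rungs that separate its ends. By the order of crossings, it crosses the rung on $E_z(\theta)$ if and only if it crosses $E_z(\theta)$.

As $W_i^z$ crosses all four of these rungs, they lie on the same side of $u_i$. Lemma~\ref{le:gadget}(b) now shows that they occur in the order of $\theta$, and that the seed $z$ of $(i,s)$ lies between those with $\theta=s-\frac12$ and $\theta=s+\frac12$. With homogeneity, this gives~(b). It also shows that the top does not have $\theta=\frac32$ or $\theta=\frac52$, which gives~(a).

\smallskip\noindent\emph{Part (c).}
Suppose that a vertex of another gadget lies in $\Omega$. The tree path from $r$ to this vertex starts outside $\Omega$, because its spoke belongs to another interval of $K$. It cannot cross a wall, so it first enters $\Omega$ through the top. By homogeneity, in copy $(i,s)$ it does so in column $i$.

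Take $s=1,2$ and three values of $i$, cut the six paths at their first entries, and delete $r$. What remains are two connected sets outside $\Omega$, one for each $s$, which lie in different branches and so are disjoint. Each touches the same three disjoint intervals of the top, and so does the interior of $\Omega$. This is a plane $K_{3,3}$ minor. \qed

\pf{Lemma~\ref{le:three}}
Suppose that three such cells exist. A tree edge of the gadget with both ends in $\Omega$ is contained in $\Omega$, since it avoids $R_0$ and $R_1$ and cannot cross the top twice.

Any two of the three initial parts are joined by such an edge. By Lemma~\ref{le:gadget}(a), this edge is crossed by a path edge $e$ whose ends belong to other gadgets. By Lemma~\ref{le:channel}(c), these ends are outside $\Omega$. So the component of $e\cap\Omega$ through the crossing is a chord that divides $\Omega$ in two. It avoids all three initial parts. It crosses the tree edge exactly once, so it separates the two parts in question.

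We can therefore name the cells $A,M,B$ so that one chord $\alpha$ separates $A$ from $M$ and $B$, and another chord $\beta$ separates $B$ from $M$ and $A$. The two chords lie on $\PP$ and are disjoint. A tree edge in $\Omega$ crosses a chord exactly when the chord separates its ends. Thus, for $j=1,2,3$, the edge from $m_M^j$ to its child in $A$ crosses $\alpha$ but not $\beta$, the edge to its child in $B$ crosses $\beta$ but not $\alpha$, and the edge to $c_M$ crosses neither. This is a plane $K_{3,3}$ minor with sides $\{m_M^1,m_M^2,m_M^3\}$ and $\{c_M,\alpha,\beta\}$. \qed

\pf{Lemma~\ref{le:detour}}
Suppose not. The initial part of a cell $C$ crosses no rung, so it lies in one strip. Let $\lev(C)$ be the number of this strip for $s=2$. By Lemma~\ref{le:channel}(b), one of $s=1,3$ gives a lower strip and the other a higher one.

If $C$ is not contained in $\Omega$, then the edge $vw$ that follows its initial part has $w\notin\Omega$. Call $(C,D)$ a \emph{break} if the parent of $w$ lies in the initial part of the cell $D$. The \emph{tree edge of the break} goes from this parent to $w$. It leaves $\Omega$ through the top. The \emph{path edge of the break} is $vw$. It first leaves $\Omega$ through $R_0$ or $R_1$, and we call the break \emph{left} or \emph{right} accordingly.

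\smallskip\noindent\emph{Claim.}
There are no breaks $(C_0,D_0)$, $(C_1,D_1)$, $(C_2,D_2)$, distinct or not, such that the last two are both left or both right and
\[
\lev(D_0)\le\lev(C_1)\le\lev(C_2),\qquad \lev(D_1)\le\lev(C_2).
\]

Suppose that there are, with the last two left, and choose columns $k<j<i$.
\begin{itemize}
\item Let $\ell$ be the tree edge of $(C_0,D_0)$ in column $k$, with $s$ chosen to lower $D_0$.
\item Let $\lambda',f'$ be the path edge and tree edge of $(C_1,D_1)$ in column $j$, with $s=2$.
\item Let $\lambda,f$ be the path edge and tree edge of $(C_2,D_2)$ in column $i$, with $s$ chosen to raise $C_2$.
\end{itemize}
Take $\ell$ as the $y$-axis and the top as the $x$-axis, so that $\ell$ leaves $\Omega$ upwards with the larger columns on its right. By Properties~\ref{pr:column} and~\ref{pr:cross}, both $\lambda'$ and $\lambda$ cross $\ell$ leftwards below the top, with $\lambda'$ lower. Both $f'$ and $f$ cross the top upwards to the right of $\ell$, with $f'$ left of $f$. After these crossings, the two edges of each break reach their common end. So $(\lambda,f)$ and $(\lambda',f')$ are hooks.

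The edge $f'$ starts below the strip in which $\lambda$ runs from column $i$ to $R_0$. Hence it crosses $\lambda$ in column $j$, at a point with $x>0$. Lemma~\ref{le:hook} gives a second common point, and this contradiction proves the claim.

\smallskip
Applying the claim to three equal breaks shows that every break $(C,D)$ has $\lev(C)<\lev(D)$, and in particular $C\ne D$. The seeds lie in $\Omega$, and $m_C^j$ has its parent in $C$. It follows that every head belongs to the initial part of its cell. Therefore every cell that is not contained in $\Omega$ gives a break.

We now show by induction that a block of rank $\rho$ contains the cells of a sequence of breaks $(C_1,D_1),\dots,(C_\rho,D_\rho)$ with $\lev(D_a)\le\lev(C_{a+1})$ for all $a<\rho$. For $\rho=0$ there is nothing to prove. For $\rho\ge1$, take a cell of maximum level from each of the three sub-blocks of rank $\rho-1$. In these cells, the leaves whose parents belong to the block come before all other leaves. By Lemma~\ref{le:three}, one of the three cells, $C$, therefore gives a break $(C,D)$ with $D$ in the block. Append this break to the sequence in the sub-block of $C$.

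For $\rho=4$, two of the last three breaks are both left or both right. Together with the first break, they contradict the claim. \qed

\pf{Proposition~\ref{pr:step}}
Let $\lambda(i,s)$ be the edge of Lemma~\ref{le:detour} in copy $(i,s)$. Its \emph{end parts} are the two components of $\lambda(i,s)\cap\Omega$ that contain its ends. Each lies in one strip and runs from column $i$ either left to $R_0$ or right to $R_1$.

We classify an end part by the tree edges that it crosses in the columns on its side of $i$. If $t=1$, then $R_k$ lies on spoke $k$ and at most one further edge, which we call $W_k$ and which reaches the top. The end part is \emph{low} if it first meets these walls on the spokes, and \emph{high} if it does so on the edges $W_k$.

If $t\ge2$, the end part is \emph{low} if it lies below the rung on $\mu$, and \emph{high} otherwise. We use Lemma~\ref{le:channel}(d) and Property~\ref{pr:cross}. A low part is crossed by the spokes before they reach $\mu$. A high part is crossed by the edges $W_k$ before they reach the top, because $u_k$ lies in $\Omega$ below $\mu$.

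\smallskip\noindent\emph{The end parts are not both high, and for $t\ge2$ they are not both low.}
Otherwise both are crossed by one family of tree edges $F_k$, the edges $W_k$ or the spokes, which go on to cross a common rung $J$. If both parts run to the same side, some $F_k$ crosses $\lambda(i,s)$ twice. If not, direct $\lambda(i,s)$ away from the end whose part runs left. It crosses some $F_k$ with $k<i$ and later some $F_{k'}$ with $k'>i$, both from right to left. So $F_{k'}$ meets $\lambda(i,s)$ to the left of the line through $F_k$, but meets $J$ to the right of that line. This contradicts Lemma~\ref{le:sides}.

\smallskip\noindent\emph{The new selection.}
Thus some end part is low, and by symmetry we assume that it runs left. Choose a set $K'$ of $n$ indices and an index $i$ with $0<\min K'$ and $\max K'<i<1$. For $k\in K'$, let $u'_k$ be the end of $\lambda(k,2)$ on this low part.

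Consider $\lambda(i,1)$, $\lambda(k,2)$, and $\lambda(i,3)$. The end parts that continue the initial part of their cell lie in three different strips by Lemma~\ref{le:channel}(b), with that of $\lambda(k,2)$ in the middle. They end on the same edge of $R_0$ or $R_1$, so $\lambda(k,2)$ crosses this edge between the other two. By homogeneity and Lemma~\ref{le:sides}, it also crosses each spoke $k'$ with $0<k'<k$ between them. Hence one of $\lambda(i,1)$ and $\lambda(i,3)$ crosses spoke $k'$ farther from $r$ than $\lambda(k,2)$ does. By homogeneity it is the same one for all $k'$ and $k$. Call it $\lambda$.

Let $k'<k<k''$ be in $K'$. Follow the low part of $\lambda(k,2)$ from spoke $k'$ back to $u'_k$. It enters the triangle bounded by $\lambda$ and the spokes $k',k''$. It cannot cross $\lambda$, and it cannot cross spoke $k'$ again. The third side belongs to $R_{k''}$, which it avoids by Property~\ref{pr:column}. So $u'_k$ lies in the triangle, and $(K',(u'_k))$ is a selection of stage $t$ with lid $\lambda$.

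Finally, let $t\ge2$. The low part of $\lambda$ lies below $\mu$, which gives~(a). The other end part is high, so it crosses $W_k$ either for all $0<k<i$ or for all $i<k<1$. In both cases it crosses $f=W_{k_0}$ for some $k_0$ with $\max K'<k_0<1$. Directing $\lambda$ away from its low end gives~(b). \qed

\section{Conclusions}\label{se:conclusions}\label{se:end}

We have reproved that a tree and an edge-disjoint path may have no geometric simultaneous embedding. The analysis of channel shapes in~\cite{agkn} is replaced by two applications of Lemma~\ref{le:hook}, one inside a gadget and one across the stages.

We made no attempt to keep the example small, and the repeated use of Ramsey's theorem makes it far larger than the original one. Each stage adds three to the depth, so $\TT$ has depth $13$, and for depth $4$ one still needs~\cite{agkn}. That paper also shows that every tree of depth $2$ can be embedded with every path. As far as we know, the case of depth $3$ remains open.

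\end{document}
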